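\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\wh}{\widehat}
\newcommand{\ta}{\tilde a}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\vm}{\operatorname{vm}}

\begin{document}

\title{Symmetric Tight Framelets with Two Generators\\ and the Highest Order of Vanishing Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi\in L_2(\R)$ be a compactly supported, real-valued, symmetric dyadic refinable function with stable integer shifts, and let its low-pass filter have $m$ sum rules. It is known that $\phi$ yields a compactly supported tight wavelet frame with $m$ vanishing moments, using two generators if symmetry is ignored and three generators if symmetry is required. In this paper, we prove that two generators suffice in the symmetric case as well. Both are real-valued finite linear combinations of the functions $\phi(2\cdot-k)$, one symmetric and the other antisymmetric. Within the oblique extension principle, the order $m$ cannot be raised and, for $m\ge2$, the number two cannot be lowered. The moment correcting filter is obtained as the fixed point of a contraction, and we show by analytic continuation that this fixed point is a Laurent polynomial. The proof gives a geometrically convergent algorithm. As an application, every B-spline has a symmetric tight framelet with two generators and the highest order of vanishing moments.
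\end{abstract}

\section{Introduction and Main Results}

Tight wavelet frames, also called tight framelets, are widely used in approximation theory and in signal and image processing. Unlike real-valued dyadic orthonormal wavelets, they can be compactly supported, smooth and symmetric at the same time. Their construction is studied in \cite{CH,CHS,DHRS,DHL,H13,H14,Hbook,HM04a,HM04b,HM05,J,P,RS,SA}, among many other works. Three properties are sought: symmetry for the treatment of boundaries, many vanishing moments for sparsity, and few generators for a fast transform. We are concerned with how few generators are needed when the first two properties are imposed. We begin with the notation needed to formulate this question.

For a Laurent series $f(z)=\sum_{k\in\Z}f_kz^k$, we put $f^*(z):=\sum_{k\in\Z}\overline{f_k}z^{-k}$ and call $\{k: f_k\neq0\}$ the \emph{coefficient support} of $f$. We write $\ord_wf$ for the multiplicity of $w$ as a zero of $f$, and $\T$ for the unit circle. Filters are identified with Laurent polynomials. Throughout the paper, $a$ is a low-pass filter with real coefficients such that
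\begin{equation}\label{a:sym}
a(1)=1\qquad\text{and}\qquad a(z)=z^ca(1/z)\quad\text{for some } c\in\Z.
\end{equation}
Its order of \emph{sum rules} is $\sr(a):=\ord_{-1}a$. The order of \emph{vanishing moments} of a filter $b$ is $\vm(b):=\ord_1b$. With the Fourier transform $\wh f(\xi):=\int_\R f(x)e^{-ix\xi}dx$, the \emph{refinable function} of $a$ is given by
\[
\wh\phi(\xi):=\prod_{j=1}^\infty a(e^{-i2^{-j}\xi}),\qquad \xi\in\R.
\]
It is real-valued and compactly supported, and $\phi(c-\cdot)=\phi$. If $\phi\in L_2(\R)$, then
\begin{equation}\label{Phi}
\Phi(e^{-i\xi}):=\sum_{k\in\Z}|\wh\phi(\xi+2\pi k)|^2
\end{equation}
defines a Laurent polynomial $\Phi$ with real coefficients and $\Phi^*=\Phi$, and the series converges uniformly on compact sets. The integer shifts of $\phi$ are \emph{stable} if $\Phi>0$ on $\T$.

Let $\Theta,b_1,\ldots,b_s$ be Laurent polynomials with $\Theta(1)=1$ and $\Theta\ge0$ on $\T$. We call $\{a;b_1,\ldots,b_s\}_\Theta$ a \emph{tight framelet filter bank}, with \emph{moment correcting filter} $\Theta$, if
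\begin{align}
\Theta(z^2)a(z)a^*(z)+\sum_{\ell=1}^sb_\ell(z)b_\ell^*(z)&=\Theta(z),\label{oep:1}\\
\Theta(z^2)a(z)a^*(-z)+\sum_{\ell=1}^sb_\ell(z)b_\ell^*(-z)&=0.\label{oep:2}
\end{align}
The \emph{oblique extension principle} \cite{CHS,DHRS} states that if in addition $\phi\in L_2(\R)$, then the functions defined by
\begin{equation}\label{psi}
\wh{\psi^\ell}(2\xi):=b_\ell(e^{-i\xi})\wh\phi(\xi),\qquad \ell=1,\ldots,s,
\end{equation}
generate a tight frame:
\begin{equation}\label{tight}
\|f\|_{L_2(\R)}^2=\sum_{\ell=1}^s\sum_{j,k\in\Z}\big|\langle f,2^{j/2}\psi^\ell(2^j\cdot-k)\rangle\big|^2,\qquad f\in L_2(\R).
\end{equation}

Han and Mo \cite{HM05} proved that if $\phi$ has stable shifts, then one can achieve \eqref{tight} with $s=3$ real-valued generators, each having symmetry and $\sr(a)$ vanishing moments. Without symmetry, $s=2$ is enough \cite{CHS,DHRS}. To our knowledge, it has remained open whether $s=2$ is always possible with symmetry, even for the family of B-splines. Our first result answers this question under the same hypotheses as in \cite{HM05}.

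\begin{theorem}\label{thm:1}
Let $a$ be a real filter satisfying \eqref{a:sym}, and let $m:=\sr(a)$. Suppose that its refinable function $\phi$ belongs to $L_2(\R)$ and has stable integer shifts. Then there exist two functions $\psi^1,\psi^2$ such that
\begin{enumerate}
\item[\rm(i)] $\psi^1$ and $\psi^2$ are finite real linear combinations of $\phi(2\cdot-k)$, $k\in\Z$;
\item[\rm(ii)] $\psi^1(1-\cdot)=\psi^1$ and $\psi^2(1-\cdot)=-\psi^2$;
\item[\rm(iii)] the tight frame identity \eqref{tight} holds with $s=2$;
\item[\rm(iv)] $\int_\R x^j\psi^\ell(x)dx=0$ for $0\le j<m$ and $\ell=1,2$.
\end{enumerate}
\end{theorem}

We deduce Theorem~\ref{thm:1} from a more precise statement about filters, which also shows that the numbers $2$ and $m$ are best possible. For a Laurent polynomial $b$, define its \emph{mirror image} by
\[
b^\natural(z):=z^{2-c}b(1/z).
\]

\begin{theorem}\label{thm:2}
Under the assumptions of Theorem~\ref{thm:1}, there are constants $C>0$ and $0<\lambda<1$ with the following property. For every sufficiently large integer $N$, there exist Laurent polynomials $\Theta$ and $b$ with real coefficients, given by Algorithm~\ref{alg} in section~2, such that
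\begin{enumerate}
\item[\rm(1)] $\Theta(1)=1$, $\Theta>0$ on $\T$, and $|\Theta-1/\Phi|\le C\lambda^{2N}$ on $\T$;
\item[\rm(2)] $\{a;b_1,b_2\}_\Theta$ is a tight framelet filter bank, where $b_1:=\frac12(b+b^\natural)$ and $b_2:=\frac12(b-b^\natural)$;
\item[\rm(3)] $\vm(b_1)\ge m$ and $\vm(b_2)\ge m$;
\item[\rm(4)] the coefficient supports of $\Theta,b_1,b_2$ lie in $[-CN,CN]$.
\end{enumerate}
Moreover, every tight framelet filter bank $\{a;b_1,\ldots,b_s\}_\Theta$, real or complex, with or without symmetry, satisfies $\min_\ell\vm(b_\ell)\le m$, and it satisfies $s\ge2$ if $m\ge2$.
\end{theorem}

The case $\Theta=1$ of \eqref{oep:1}--\eqref{oep:2} is the unitary extension principle of Ron and Shen \cite{RS}. In that setting, Chui and He \cite{CH} obtained two generators in general and three with symmetry, and Petukhov \cite{P} found a criterion for two symmetric generators. Further constructions appear in \cite{H14,J,SA}. For B-splines, however, the choice $\Theta=1$ leaves some generator with only one vanishing moment. The filter $\Theta$ was introduced in \cite{CHS,DHRS} to remove this limitation. Three symmetric generators with the highest order of vanishing moments were then obtained in \cite{HM04a} for B-splines and in \cite{HM05} in general.

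For a \emph{given} pair $(a,\Theta)$, the existence of two symmetric high-pass filters is characterized in \cite[Theorem~2.4]{HM04b} and \cite[Theorem~4.2]{H13}. The corresponding criterion for quasi-tight framelets, where one generator carries a negative sign, is in \cite{DHL}. The criteria for tight framelets require in particular that
\begin{equation}\label{det}
\Theta(z)\Theta(-z)-\Theta(z^2)\big(\Theta(z)a(-z)a^*(-z)+\Theta(-z)a(z)a^*(z)\big)=d(z^2)d^*(z^2)
\end{equation}
for some symmetric or antisymmetric Laurent polynomial $d$. For real filters, this means that all zeros of the left side have even multiplicity, including those off the unit circle. It is a system of nonlinear equations for $\Theta$ whose size grows with the degree of $\Theta$, and the criteria do not say whether it has a solution. Approximating $1/\Phi$ well, which is enough to obtain the inequalities needed in the earlier constructions, does not produce such an identity.

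Our contribution has three parts. First, we solve this system without locating any zeros. We take $d$ to be an explicit, exponentially small function of $\Theta$, built from the tail of a Laurent series, so that \eqref{det} becomes a fixed point equation for a contraction. Second, we prove that the fixed point, which at first is only analytic near $\T$, is a Laurent polynomial. Third, when $a(z)$ and $a(-z)$ have common zeros, we prevent poles by prescribing finitely many derivatives along the iterated square roots of those zeros. We use two ideas from earlier work: the relation between $1/\Theta$ and the transition operator \cite{CHS,HM05}, and the formation of a symmetric and an antisymmetric filter from a filter and its mirror image (see, e.g., \cite{SA}). We treat only the dilation factor $2$, and we do not claim that our filters are the shortest possible.

Section~2 describes the algorithm. Section~3 applies the results to B-splines and relates the new frames to orthonormal wavelets. Theorems~\ref{thm:1} and \ref{thm:2} are proved in section~4.

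\section{An Algorithm for Two High-Pass Filters with Symmetry}

From now on, the assumptions of Theorem~\ref{thm:1} are in force. Replacing $(a,b)$ by $(z^{-j}a,z^jb)$ preserves \eqref{oep:1}--\eqref{oep:2}, is compatible with taking mirror images, and changes $c$ to $c-2j$. We may therefore assume that $c\in\{0,1\}$. We write $w$ for $z^2$, and all Laurent series have real coefficients unless we say otherwise.

The algorithm has three steps. The initialization completes $a$ to a biorthogonal filter bank. The iteration produces $\Theta$. The finalization obtains $b$ from one scalar spectral factorization.

\begin{algorithm}\label{alg}
Input the filter $a$ and a sufficiently large integer $N$.
\begin{enumerate}
\item[\rm1.] {\rm Initialization:} Construct $G,a_0,\ta,h,v$ and $\rho,P$ as in section~2.1, and choose $\tau$ by Lemma~\ref{lem:tau}. Set $\Theta:=1/\Phi$.
\item[\rm2.] {\rm Iteration:} Repeat the following two operations, and pass to the limit.
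\begin{enumerate}
\item[\rm(a)] From $\Theta$, compute $t,p,q$ by \eqref{tpq}, $u:=p/t$, and $E$ by \eqref{E} and \eqref{jets}.
\item[\rm(b)] Replace $\Theta$ by $\big(q-t(uu^*+EE^*)\big)/G$.
\end{enumerate}
\item[\rm3.] {\rm Finalization:} For the limit $\Theta$, let $n$ be the polynomial with $nn^*=t$, $n(0)>0$ and no zeros in $|w|\le1$. Put $Z:=u+E$ and
\begin{equation}\label{b}
b(z):=n(z^2)\big(Z(z^2)a_0(z)+v(z)\big).
\end{equation}
\end{enumerate}
Output $\Theta$, $b_1:=\frac12(b+b^\natural)$ and $b_2:=\frac12(b-b^\natural)$.
\end{algorithm}

We now define the objects used in these steps.

\subsection{Initialization}

Put $A:=aa^*$ and define the \emph{transition operator} $T$ by
\[
(Tf)(z^2):=A(z)f(z)+A(-z)f(-z).
\]
The relation $\wh\phi(2\xi)=a(e^{-i\xi})\wh\phi(\xi)$ gives $T\Phi=\Phi$. Evaluating at $z=1$ and using $\Phi(-1)>0$, we get $a(-1)=0$. Hence $m\ge1$, $\wh\phi(2\pi k)=0$ for $k\neq0$, and $\Phi(1)=1$.

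Write $a(z)=g(z^2)a_0(z)$, where $a_0(z)$ and $a_0(-z)$ have no common zero in $\C\setminus\{0\}$. Since $\Phi=T\Phi$ is divisible by $g$, the factor $g$ has no zeros on $\T$. Its zeros, with multiplicities, are invariant under conjugation and under $w\mapsto1/w$. So we can normalize $g$ to be real with $g^*=g$ and $g(1)=1$. Then $a_0(z)=z^ca_0(1/z)$ and $\sr(a_0)=m$. Put $G:=g^2$.

For Laurent series $x$ and $y$, define
\[
[x,y](z^2):=x(z)y^*(z)+x(-z)y^*(-z).
\]
By B\'ezout's identity, there is a real Laurent polynomial $\ta$ with $[a_0,\ta]=1$. The filter $z^c\ta(1/z)$ has the same property, so after averaging we may assume that $\ta(z)=z^c\ta(1/z)$. With $h(z):=za_0^*(-z)$ and $v(z):=z\ta^*(-z)$, we have
\begin{equation}\label{biorth}
[a_0,\ta]=[v,h]=1,\qquad [a_0,h]=[v,\ta]=0,\qquad \vm(h)=m.
\end{equation}
Consequently, every $y$ has the expansion
\begin{equation}\label{expand}
y(z)=[y,\ta](z^2)a_0(z)+[y,h](z^2)v(z).
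\end{equation}

To treat both values of $c$ together, we set
\[
\sigma(w):=\begin{cases}-1/w,& c=0,\\ 1,& c=1,\end{cases}
\qquad
f^\flat(w):=-\frac{f(1/w)}{\sigma(w)}=(-1)^cw^{1-c}f(1/w).
\]
The map $f\mapsto f^\flat$ is an involution. The symmetry of $a_0$ and $\ta$ gives
\begin{equation}\label{symm}
h^*(z)\ta(z)=-\sigma(z^2)h(z)\ta^*(z),\qquad v^\natural=(-1)^cv,\qquad \big(f(z^2)a_0\big)^\natural=(-1)^cf^\flat(z^2)a_0.
\end{equation}

Let $\mathcal O$ be the set of all $w$ with $0<|w|<1$ such that $G(w^{2^j})=0$ for some $j\ge0$. The moduli of its points can accumulate only at $1$. Fix $\rho>1$ such that $\Phi$ and $G$ have no zeros in $\rho^{-2}\le|w|\le\rho^2$ and no point of $\mathcal O$ has modulus $1/\rho$. Define
\[
P:=\{w\in\mathcal O:|w|<1/\rho\},\qquad P':=\{z\notin P:z^2\in P\},\qquad \mu:=1+\sum_{w\in P}\ord_wG.
\]
The sets $P$ and $P'$ are finite and closed under conjugation. The set $P$ contains all zeros of $G$ in $0<|w|\le1$, and $P'$ lies in $1/\rho<|z|<1$. The two square roots of a point of $P$ lie both in $P$ or both in $P'$. If $a(z)$ and $a(-z)$ have no common zero, then $G=1$ and $P$ is empty, and everything below that concerns $P$ can be skipped.

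\subsection{Iteration}

For $r\ge1$, let $\W_r$ be the Banach algebra of real Laurent series with $\|f\|_r:=\sum_k|f_k|r^{|k|}<\infty$. For $\Theta\in\W_\rho$, define
\begin{equation}\label{tpq}
t:=[\Theta h,h],\qquad p:=[\Theta h,\ta],\qquad q:=[\Theta\ta,\ta].
\end{equation}
Since $w=z^2$, these are bounded linear maps from $\W_\rho$ into the smaller space $\W_{\rho^2}$. By \eqref{symm},
\begin{equation}\label{gram}
\begin{bmatrix}q&-\sigma p\\ p&t\end{bmatrix}(z^2)=B(z)\begin{bmatrix}\Theta(z)&0\\0&\Theta(-z)\end{bmatrix}B(1/z)^T,\qquad
B(z):=\begin{bmatrix}\ta(z)&\ta(-z)\\ h(z)&h(-z)\end{bmatrix}.
\end{equation}
We have $\det B(z)=-z$ and $G(z^2)h(z)h^*(z)=A(-z)$. Therefore
\begin{equation}\label{ident}
(qt+\sigma p^2)(z^2)=\Theta(z)\Theta(-z),\qquad (Gt)(z^2)=\Theta(z)\Theta(-z)\,\big(T(1/\Theta)\big)(z^2).
\end{equation}
The first identity holds pointwise, whatever the values $\Theta(\pm z)$ are. If $\Theta^*=\Theta$, then $t^*=t$, $q^*=q$ and $p^*=-\sigma p$, that is, $p^\flat=p$. For $\Theta=1/\Phi$, the function $t$ equals
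\begin{equation}\label{tstar}
t_\star(z^2):=\frac{\Phi(z^2)}{G(z^2)\Phi(z)\Phi(-z)},
\end{equation}
which is invertible in $\W_{\rho^2}$. Thus, for $\Theta=\Theta^*$ near $1/\Phi$, the series $u:=p/t$ belongs to $\W_{\rho^2}$ and satisfies $u^\flat=u$.

The correction $E$ is designed to cancel the far negative part of $u$. Let $U(w):=\sum_{k>N}u_kw^k$, and let $\Pi$ be the Taylor polynomial of $U$ at $w=1$ of degree less than $m$. For a real polynomial $R$ of degree less than $\mu\,\#P$ (so $R=0$ if $P$ is empty), put
\begin{equation}\label{E}
V:=U-\Pi+w^{-N}(1-w)^mR,\qquad E:=V-V^\flat,\qquad Z:=u+E.
\end{equation}
Since $u^\flat=u$, we have $U^\flat=\sum_{k<1-c-N}u_kw^k$. Hence, for $N\ge m+\mu\,\#P$ and any $R$,
\begin{equation}\label{Eprop}
E^\flat=-E,\qquad \ord_1E\ge m,\qquad Z\text{ has coefficient support in }[-N,\infty).
\end{equation}
In particular, $Z$ is holomorphic in $0<|w|<\rho$.

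It remains to specify $R$. We use a function $\tau:P\to\C$ with $\tau(\bar w)=\overline{\tau(w)}$, which prescribes the values that the limit $\Theta$ will take on $P$. For $z\in P$, let $\wh\Theta_z$ be the constant germ $\tau(z)$ at $z$. For $z\in P'$, let $\wh\Theta_z$ be the germ of $\Theta$ at $z$. For $w=z^2\in P$, let $\hat t,\hat p,\hat q$ be the germs at $w$ obtained from \eqref{tpq} by using $\wh\Theta_{\pm z}$ in place of $\Theta$ near $\pm z$. Define the germs
\begin{equation}\label{germ}
\delta_w:=\frac{\hat q\hat t+\sigma\hat p^2-\tau(w)G\hat t}{\sigma},\qquad \wh Z_w:=\frac{\hat p+\sqrt{\delta_w}}{\hat t}.
\end{equation}
Lemma~\ref{lem:tau} provides $\tau$ such that, for $\Theta=1/\Phi$ and all $w\in P$,
\begin{equation}\label{nondeg}
\hat t(w)\ne0,\qquad \delta_w(w)\neq0,\qquad\text{and}\qquad \delta_w(w)>0\ \text{ if $w$ is real}.
\end{equation}
We fix the square roots for $\Theta=1/\Phi$, taking conjugate values at conjugate points, and continue them to nearby $\Theta$. By construction,
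\begin{equation}\label{model}
\hat q+\sigma\big(2\hat p\wh Z_w-\hat t\wh Z_w^2\big)=\tau(w)G\qquad\text{near }w.
\end{equation}
We choose $R$ so that
\begin{equation}\label{jets}
Z^{(j)}(w)=\wh Z_w^{(j)}(w),\qquad w\in P,\quad 0\le j<\mu.
\end{equation}
By Lemma~\ref{lem:E}, these linear equations determine $R$ uniquely when $N$ is large.

\subsection{Finalization}

Lemmas~\ref{lem:fix} and \ref{lem:poly} show that the iteration converges geometrically to a Laurent polynomial $\Theta$ that is positive on $\T$ and satisfies
\begin{equation}\label{fixed}
G\Theta=q-t(uu^*+EE^*).
\end{equation}
Then $t$ is a real Laurent polynomial that is positive on $\T$, and the real polynomial $n$ exists by the Fej\'er--Riesz lemma. Although $Z$ is an infinite series, Lemma~\ref{lem:final} shows that $nZ$ is a Laurent polynomial. The filter $d$ in \eqref{det} is $tE$.

\section{Application to Spline Tight Framelets}

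The B-spline $B_m$ of order $m$ is the convolution of $m$ copies of the characteristic function of $[0,1]$. It has stable shifts, and its filter $2^{-m}(1+z)^m$ has $m$ sum rules. Thus Theorem~\ref{thm:1} applies.

\begin{corollary}\label{cor:spline}
For every $m\ge2$, there are two real-valued compactly supported splines in $C^{m-2}(\R)$, of order $m$ with knots in $\frac12\Z$, that have $m$ vanishing moments and generate a tight frame in $L_2(\R)$. One is symmetric and the other is antisymmetric. If $\psi$ is their sum, then
\[
\{2^{(j-1)/2}\psi(\varepsilon2^j\cdot-k):\ j,k\in\Z,\ \varepsilon=\pm1\}
\]
is also a tight frame with bound one.
\end{corollary}

\begin{proof}
Take $\psi^1,\psi^2$ from Theorem~\ref{thm:1}. Then $\psi=\psi^1+\psi^2$ and $\psi(1-\cdot)=\psi^1-\psi^2$. The last assertion follows from \eqref{tight} and the parallelogram law.
\end{proof}

For any $\phi$ as in Theorem~\ref{thm:1}, each of the two halves of this system is close to a multiple of an orthonormal basis.

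\begin{corollary}\label{cor:onb}
Let $\psi_N$ be the function associated by \eqref{psi} with the filter $b$ of Algorithm~\ref{alg}. There is an orthonormal wavelet $\psi_\star$ such that $\|\psi_N-\psi_\star\|_{L_2(\R)}=O(\lambda^N)$ as $N\to\infty$.
\end{corollary}

\begin{proof}
If $\log t=\sum_k\ell_kw^k$ on $\T$, then $n=\exp(\ell_0/2+\sum_{k\ge1}\ell_kw^k)$. Define $n_\star$ from $t_\star$ by the same formula, and put
\[
b_\star(z):=\frac{n_\star(z^2)h(z)}{t_\star(z^2)\Phi(z)}.
\]
By Lemma~\ref{lem:fix}, $\Theta-1/\Phi$ and $E$ are $O(\lambda^N)$ in $\W_1$. Hence so are $\log t-\log t_\star$, $n-n_\star$ and, by \eqref{b:alt} below, $b-b_\star$. So $\psi_N$ converges at the stated rate to the function $\psi_\star$ associated with $b_\star$. Finally,
\[
[\Phi b_\star,b_\star]=[h/\Phi,h]/t_\star=1\qquad\text{and}\qquad[\Phi b_\star,a]=0.
\]
These identities say that the integer shifts of $\psi_\star$ form an orthonormal basis of the wavelet space in the multiresolution analysis generated by $\phi$.
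\end{proof}

\begin{example}
For $\phi=B_m(\cdot+\lfloor m/2\rfloor)$, the initialization is explicit. We have $a_0=a=2^{-m}z^{-\lfloor m/2\rfloor}(1+z)^m$, $c=m-2\lfloor m/2\rfloor$, $G=1$ and $P=\emptyset$. Moreover,
\[
\Phi(z)=\sum_{k\in\Z}B_{2m}(m+k)z^k,\qquad
\ta(z)=a(z)\sum_{j=0}^{m-1}\binom{m-1+j}{j}\Big(\frac{2-z-z^{-1}}{4}\Big)^j.
\]
Here $[a,\ta]=1$ is the B\'ezout identity behind the Daubechies filters \cite[Chapter~6]{D}. Each pass of the iteration consists of expanding $p/t$ on $\T$, removing a Taylor polynomial from its tail, and updating $\Theta$.
\end{example}

\begin{example}
The finalization can be checked by hand on a known frame. Let $a(z)=\frac14(z^{-1}+2+z)$, so that $c=0$, and take $\ta=1$ and $v=z$. For $\Theta=1$, we find
\[
t=\tfrac18(w^{-1}+6+w),\qquad p=-\tfrac12(1+w),\qquad q=2,\qquad n=\tfrac14\big(2+\sqrt2+(2-\sqrt2)w\big).
\]
The series $E:=(1-w)/(\sqrt8\,t)$ satisfies $E^\flat=-E$ and \eqref{fixed}, and $Z=u+E=-w/n$ has no negative powers. Formula \eqref{b} gives
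\[
b=z^2(r_1+r_2),\qquad b^\natural=r_1-r_2,\qquad\text{where}\quad r_1:=\tfrac14(z^{-1}-2+z),\quad r_2:=\tfrac{\sqrt2}{4}(z^{-1}-z).
\]
Up to signs, $r_1$ and $r_2$ are the piecewise linear framelet filters of \cite{RS}. This $E$ has only a simple zero at $1$, and accordingly $\vm(b)=1$. Algorithm~\ref{alg} enforces $\ord_1E\ge2$ and changes $\Theta$ so that \eqref{fixed} still holds.
\end{example}

\section{Proofs of Theorems~\ref{thm:1} and \ref{thm:2}}

We first show that the iteration is well defined (Lemmas~\ref{lem:tau} and \ref{lem:E}) and converges (Lemmas~\ref{lem:T} and \ref{lem:fix}). We then prove that its limit is a Laurent polynomial and verify the finalization. The letter $C$ denotes positive constants independent of $N$.

\begin{lemma}\label{lem:tau}
There is a function $\tau:P\to\C\setminus\{0\}$ with $\tau(\bar w)=\overline{\tau(w)}$ such that \eqref{nondeg} holds for $\Theta=1/\Phi$ and all $w\in P$.
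\end{lemma}

\begin{proof}
Extend $\tau$ to $P'$ by $\tau:=1/\Phi$. By the first identity in \eqref{ident}, for $w=z^2\in P$,
\begin{equation}\label{delta}
\sigma(w)\delta_w(w)=\tau(z)\tau(-z)-\tau(w)G(w)\hat t(w).
\end{equation}
We choose the values of $\tau$ on $P$ in order of decreasing modulus. At real points of $P$ we impose the sign rule
\[
\tau(w)>0\ \text{ if }w>0,\qquad \sigma(1)\tau(w)>0\ \text{ if }w<0.
\]
When we reach $w=z^2$, the nonzero numbers $\tau(\pm z)$, and hence $\hat t(w)$, are already fixed. Call a nonzero value $\tau(w)$ \emph{admissible} if $\delta_w(w)\ne0$ and, in case $w$ is real, the sign rule holds and $\delta_w(w)>0$. The admissible values form an open subset of $\C$, or of $\R$ if $w$ is real. This set is nonempty in each of the following cases.
\begin{itemize}
\item If $w$ is not real, then every small $\tau(w)\neq0$ is admissible.
\item If $w<0$, then $-z=\bar z$, so $\tau(z)\tau(-z)>0$. Also $\sigma(w)>0$. Every small value of the required sign is admissible.
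\item If $w>0$ and $\pm z\in P$, then by the sign rule $\tau(z)\tau(-z)$ has the sign of $\sigma(1)$, which is the sign of $\sigma(w)$. Every small positive value is admissible.
\item If $w>0$ and $\pm z\in P'$, then $\rho^{-2}<w<1$. By the choice of $\rho$, the numbers $\tau(\pm z)$, $G(w)$ and $\hat t(w)=t_\star(w)$ are positive. If $c=1$, small positive values are admissible. If $c=0$, then $\sigma(w)<0$ and large positive values are admissible.
\end{itemize}

We must also ensure that $\hat t(z^2)\ne0$ whenever $z^2\in P$. If $\pm z\in P'$, this holds because $\hat t=t_\star$. If $\pm z\in P$, then
\[
\hat t(z^2)=\tau(z)(-z)^{-c}a_0(-z)^2+\tau(-z)z^{-c}a_0(z)^2,
\]
and $a_0(z),a_0(-z)$ are not both zero. So $\hat t(z^2)$ is a nonzero real-linear function of the free parameters in $(\tau(z),\tau(-z))$. This includes the case of purely imaginary $z$, where it is twice the real part of a nonzero multiple of $\tau(z)$. We can therefore choose the admissible values at $\pm z$ together so as to avoid its kernel.
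\end{proof}

Fix $\eta<1/\rho$ larger than $\rho^{-2}$ and larger than all $|w|$ with $w\in P$. Put $\lambda:=\rho\eta$, so that $1/\rho<\lambda<1$. Let $Y$ be the real vector space of arrays $y=(y_{w,j})_{w\in P,\,0\le j<\mu}$ with $y_{\bar w,j}=\overline{y_{w,j}}$. It has dimension $\mu\,\#P$. We use $|\cdot|$ for fixed norms on finite-dimensional spaces.

\begin{lemma}\label{lem:E}
Let $N$ be sufficiently large. For all $u\in\W_{\rho^2}$ with $u^\flat=u$ and all $y\in Y$, there is a unique $R$ in \eqref{E} such that $Z^{(j)}(w)=y_{w,j}$ for $w\in P$ and $0\le j<\mu$. The resulting $E$ depends linearly on $(u,y)$, and
\[
\|E\|_\rho\le C\lambda^N\big(\|u\|_{\rho^2}+|y|\big).
\]
\end{lemma}

\begin{proof}
We have $\|U\|_\rho\le\rho^{-N}\|u\|_{\rho^2}$. The maps $U\mapsto\Pi$ and $f\mapsto f^\flat$ are bounded on $\W_\rho$. This proves the lemma if $P$ is empty.

In general, let $Z_0$ be the series $Z$ for $R=0$. Its $k$th coefficient is at most $C\rho^{-2|k|}\|u\|_{\rho^2}$ in modulus and vanishes for $k<-N$. Thus $w^NZ_0$ is holomorphic in the unit disk. Since $\rho^{-2}<\eta<1$, it is bounded by $C\eta^N\|u\|_{\rho^2}$ on $|w|=\eta$. Cauchy's estimates give a bound of the same form for its derivatives of order less than $\mu$ on $P$. Now
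\[
w^NZ=w^NZ_0+(1-w)^mR(w)-(-1)^cw^{2N+1-c}(1-1/w)^mR(1/w).
\]
Prescribing the derivatives $y$ of $Z$ is the same as prescribing derivatives of $w^NZ$, and by Leibniz's rule the latter are at most $C\eta^N|y|$. By Hermite interpolation, the map that sends $R$ to the array of derivatives of $(1-w)^mR$ on $P$ is an isomorphism onto $Y$, and it does not depend on $N$. The last term above changes this map by an operator of norm at most $C\eta^{2N}$. For large $N$, there is consequently a unique solution $R$. It is linear in $(u,y)$ and satisfies $|R|\le C\eta^N(\|u\|_{\rho^2}+|y|)$. It remains to note that $\|w^{-N}(1-w)^mR\|_\rho\le C\rho^N|R|$.
\end{proof}

Let $X:=\{f\in\W_\rho: f^*=f,\ f(1)=0\}$. The next lemma is a version of a standard property of the transition operator.

\begin{lemma}\label{lem:T}
The operator $T$ maps $X$ into itself. There are $0<\theta<1$ and a norm $\|\cdot\|_X$ on $X$, equivalent to $\|\cdot\|_\rho$, such that $\|Tf\|_X\le\theta\|f\|_X$ for all $f\in X$.
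\end{lemma}

\begin{proof}
The first assertion follows from $A^*=A$ and $A(-1)=0$. Let $f$ be a continuous complex function on $\T$ with $f(1)=0$, and put $H(\xi):=f(e^{-i\xi})/\Phi(e^{-i\xi})$. By \eqref{Phi} and induction on $j$,
\[
(T^jf)(e^{-i\xi})=\sum_{k\in\Z}|\wh\phi(\xi+2\pi k)|^2H\big(2^{-j}(\xi+2\pi k)\big).
\]
Since $H$ is bounded and continuous with $H(0)=0$, the right side tends to $0$ as $j\to\infty$. Hence $T$ has no eigenvalue of modulus at least $1$ on the complexification of $X$.

The operator $T$ is bounded from $\W_\rho$ to $\W_{\rho^2}$, and the inclusion $\W_{\rho^2}\subset\W_\rho$ is compact. So $T$ is compact on $X$, and its spectral radius there is less than some $\theta<1$. Take $\|f\|_X:=\sum_{j\ge0}\theta^{-j}\|T^jf\|_\rho$.
\end{proof}

\begin{lemma}\label{lem:fix}
For all sufficiently large $N$, the iteration in Algorithm~\ref{alg} converges geometrically in $\W_\rho$. Its limit satisfies \eqref{fixed}, $\Theta^*=\Theta$, $\Theta(1)=1$, $\Theta>0$ on $\T$, and
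\[
\|\Theta-1/\Phi\|_\rho\le C\lambda^{2N},\qquad \|E\|_\rho\le C\lambda^N.
\]
\end{lemma}

\begin{proof}
We work with $S:=1/\Theta$ in the ball $\mathcal B:=\{\Phi+f: f\in X,\ \|f\|_X\le\epsilon\}$. Recall that $\Phi$ is invertible in $\W_\rho$ and $t_\star$ is invertible in $\W_{\rho^2}$. Derivatives at points of $P'$ are bounded linear functionals on $\W_\rho$. By Lemma~\ref{lem:tau}, we can therefore fix $\epsilon>0$, independently of $N$, such that on $\mathcal B$ we have $S>0$ on $\T$, condition \eqref{nondeg} holds, and
\[
\Theta\in\W_\rho,\qquad t,\ 1/t,\ u\in\W_{\rho^2},\qquad y:=\big(\wh Z_w^{(j)}(w)\big)_{w,j}\in Y
\]
are bounded Lipschitz functions of $S$. None of these functions depends on $N$. By Lemma~\ref{lem:E}, the map $S\mapsto E\in\W_\rho$ has supremum norm and Lipschitz constant at most $C\lambda^N$. Hence
\[
J(S):=(TS)\,tEE^*/G
\]
has supremum norm and Lipschitz constant at most $C\lambda^{2N}$. By \eqref{Eprop}, $J(S)\in X$.

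From \eqref{ident} and $p^*=-\sigma p$, we get $(q-tuu^*)/G=1/(TS)$. So step 2(b) of the algorithm replaces $\Theta$ by $(1-J(S))/(TS)$. In other words, it replaces $S$ by
\[
F(S):=\frac{TS}{1-J(S)}=TS+(TS)\frac{J(S)}{1-J(S)}.
\]
For large $N$, the last term lies in $X$, and its norm and Lipschitz constant are at most $C\lambda^{2N}$. Since $T\Phi=\Phi$, Lemma~\ref{lem:T} gives
\[
\|F(S)-\Phi\|_X\le\theta\|S-\Phi\|_X+C\lambda^{2N},\qquad
\|F(S)-F(S')\|_X\le(\theta+C\lambda^{2N})\|S-S'\|_X.
\]
Thus $F$ is a contraction of $\mathcal B$ into itself when $N$ is large. Its iterates, starting from $\Phi$, converge geometrically to a fixed point $S$, and $\|S-\Phi\|_X\le C\lambda^{2N}/(1-\theta)$. All assertions follow for $\Theta=1/S$.
\end{proof}

So far, $\Theta$ is known only to be holomorphic in $1/\rho<|w|<\rho$. The next lemma is where the one-sided support of $Z$ and the conditions \eqref{jets} are used.

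\begin{lemma}\label{lem:poly}
The limit $\Theta$ in Lemma~\ref{lem:fix} is a Laurent polynomial with coefficient support in $[-4N-C,4N+C]$.
\end{lemma}

\begin{proof}
Since $u^\flat=u$ and $E^\flat=-E$, we have $uu^*+EE^*=\sigma(E^2-u^2)=\sigma(Z^2-2uZ)$. Hence \eqref{fixed} can be written as
\begin{equation}\label{funceq}
G\Theta=q+\sigma(2pZ-tZ^2).
\end{equation}
Here $Z$ is holomorphic in $0<|w|<\rho$, and the values of $t,p,q$ at $w$ involve only the values of $\Theta$ at $\pm\sqrt w$. If $\Theta$ is meromorphic in $r<|w|<\rho$ with $r<1$, then \eqref{funceq} extends it meromorphically to $r^2<|w|<\rho$. So $\Theta$ extends meromorphically to $0<|w|<\rho$. It can have a pole at $w$ only if $G(w)=0$ or it has a pole at a square root of $w$.

We next exclude poles. List the points of $P$ as $w_1,w_2,\ldots$ in order of nonincreasing modulus. Put $\mu_0:=\mu$ and $\mu_i:=\mu_{i-1}-\ord_{w_i}G$, so that $\mu_i\ge1$. We claim that
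\begin{equation}\label{claim}
\Theta(w)=\tau(w_i)+O\big((w-w_i)^{\mu_i}\big)\qquad\text{as }w\to w_i.
\end{equation}
Suppose this holds for all indices less than $i$. Each square root $z$ of $w_i$ belongs to $P'$ or comes earlier in the list. In both cases, $\Theta-\wh\Theta_z$ vanishes at $z$ to order at least $\mu_{i-1}$. Hence $t-\hat t$, $p-\hat p$ and $q-\hat q$ vanish at $w_i$ to order at least $\mu_{i-1}$. By \eqref{jets}, so does $Z-\wh Z_{w_i}$. Comparing \eqref{funceq} with \eqref{model}, we obtain
\[
G(w)\Theta(w)=\tau(w_i)G(w)+O\big((w-w_i)^{\mu_{i-1}}\big),
\]
which proves \eqref{claim}. If $\Theta$ had poles in $0<|w|\le1$, one of largest modulus would be a zero of $G$. It would then lie in $P$, contrary to \eqref{claim}. Therefore $\Theta$ is holomorphic in $0<|w|<\rho$.

Finally, we bound the growth at the origin. Let $M(r):=\max_{|w|=r}|\Theta(w)|$. Near $0$, the function $1/G$ is bounded and $Z(w)=O(|w|^{-N})$. By \eqref{tpq} and \eqref{funceq}, there is an integer $L$, depending only on $a_0$ and $\ta$, and a constant $C_N$ such that
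\[
M(r^2)\le C_Nr^{-4N-L}M(r)\qquad\text{for all small }r.
\]
With $K:=4N+L+1$, this gives $(r^2)^KM(r^2)\le C_Nr\cdot r^KM(r)$. So $r^KM(r)$ is bounded along the sequence $r_0^{2^j}$ for small $r_0$. By Cauchy's estimates, the coefficient of $w^{-k}$ in $\Theta$ vanishes for $k>K$. Since $\Theta^*=\Theta$, so does the coefficient of $w^k$.
\end{proof}

\begin{lemma}\label{lem:final}
The series $b$ in \eqref{b} is a real Laurent polynomial with coefficient support in $[-CN,CN]$ and $\vm(b)\ge m$. Moreover, $\{a;2^{-1/2}b,2^{-1/2}b^\natural\}_\Theta$ is a tight framelet filter bank.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poly}, $t,p,q$ and $n$ have coefficient supports in $[-CN,CN]$. Put $f:=nZ$. By \eqref{Eprop}, its coefficient support lies in $[-N,\infty)$. On the other hand, $Z+Z^\flat=2u=2p/(nn^*)$, and so
\[
f=2p/n^*-nZ^\flat.
\]
As $n$ has no zeros in the closed unit disk, $1/n^*$ has coefficient support in $(-\infty,0]$. Also, $Z^\flat$ has coefficient support in $(-\infty,N+1]$. Thus the coefficient support of $f$ is bounded above by $CN$. This proves that $f$ and $b$ are Laurent polynomials of the stated size.

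By \eqref{expand}, $\Theta h=p(z^2)a_0+t(z^2)v$. Hence
\begin{equation}\label{b:alt}
b(z)=n(z^2)\Big(\frac{\Theta(z)h(z)}{t(z^2)}+E(z^2)a_0(z)\Big).
\end{equation}
Both $h$ and $E$ vanish at $1$ to order at least $m$, and therefore so does $b$.

It remains to verify \eqref{oep:1}--\eqref{oep:2}. These identities, together with their images under $z\mapsto-z$, form one identity of $2\times2$ matrices. We multiply it on the left by the invertible matrix $B(z)$ in \eqref{gram} and on the right by $B(1/z)^T$. For filters $\beta_1,\beta_2$, it becomes
\[
\Theta\,[x,a][a,y]+\sum_{\ell=1}^2[x,\beta_\ell][\beta_\ell,y]=[\Theta x,y],\qquad x,y\in\{\ta,h\},
\]
where all terms are functions of $w$. Since $[a,\ta]=g$ and $[a,h]=0$, with $f_\ell:=[\beta_\ell,\ta]$ and $n_\ell:=[\beta_\ell,h]$ we have to check that
\begin{equation}\label{three}
\sum_{\ell=1}^2n_\ell^*n_\ell=t,\qquad \sum_{\ell=1}^2n_\ell^*f_\ell=p,\qquad G\Theta+\sum_{\ell=1}^2f_\ell^*f_\ell=q.
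\end{equation}
The sign of $\beta_2$ is irrelevant, so take $\beta_1:=2^{-1/2}b$ and $\beta_2:=2^{-1/2}(-1)^cb^\natural$. By \eqref{symm},
\[
(-1)^cb^\natural(z)=n^*(z^2)\big(Z^\flat(z^2)a_0(z)+v(z)\big),\qquad Z^\flat=u-E.
\]
By \eqref{biorth}, it follows that
\[
\sqrt2\,(f_1,n_1)=\big(n(u+E),\,n\big),\qquad \sqrt2\,(f_2,n_2)=\big(n^*(u-E),\,n^*\big).
\]
The three sums in \eqref{three} are therefore $t$, $tu=p$ and $t(uu^*+EE^*)$. So the first two identities hold, and the third is \eqref{fixed}.
\end{proof}

We can now complete the proofs of the main results.

\begin{proof}[Proof of Theorems~\ref{thm:1} and \ref{thm:2}]
Item (1) of Theorem~\ref{thm:2} follows from Lemmas~\ref{lem:fix} and \ref{lem:poly}. The pair $(b_1,b_2)$ is obtained from $2^{-1/2}(b,b^\natural)$ by a constant orthogonal matrix, which preserves \eqref{oep:1}--\eqref{oep:2}. Items (2)--(4) thus follow from Lemmas~\ref{lem:poly} and \ref{lem:final}.

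Define $\psi^1,\psi^2$ by \eqref{psi}. Item (i) of Theorem~\ref{thm:1} is clear, item (iii) is the oblique extension principle, and item (iv) follows from item (3). Since $b_1^\natural=b_1$, $b_2^\natural=-b_2$ and $\wh\phi(\xi)=e^{-ic\xi}\wh\phi(-\xi)$, we have
\[
\wh{\psi^\ell}(2\xi)=(-1)^{\ell-1}e^{-2i\xi}\,\wh{\psi^\ell}(-2\xi),\qquad \ell=1,2.
\]
This is item (ii).

We turn to the last assertion of Theorem~\ref{thm:2}, where complex coefficients are allowed. The first term in \eqref{oep:2} vanishes at $z=1$ to order exactly $m$. Hence $\min_\ell\vm(b_\ell)\le m$. Now suppose that $s\le1$. Then the matrix identity formed by \eqref{oep:1}--\eqref{oep:2} shows that the left side of \eqref{det} is the determinant of a matrix of rank at most one. Thus
\[
\Theta(z)\Theta(-z)=\Theta(z^2)\gamma(z),\qquad \gamma(z):=\Theta(z)A(-z)+\Theta(-z)A(z).
\]
The coefficient supports of $\Theta(z)\Theta(-z)$ and $\Theta(z^2)$ have the same endpoints, so $\gamma$ is a nonzero constant. The finite zero set of $\Theta$ in $\C\setminus\{0\}$ is then closed under squaring, and hence lies on $\T$. Since $\Theta\ge0$ on $\T$, all these zeros have even multiplicity. As $A=z^{-c}a^2$, we can write $\Theta(-z)A(z)=z^jy(z)^2$ with a Laurent polynomial $y$ divisible by $(1+z)^m$.

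We finish with the argument of Daubechies for symmetric orthogonal filters \cite[Chapter~8]{D}. Choosing $\kappa\in\C$ with $\kappa^2=-(-1)^j$, we get
\[
\big(y(z)+\kappa y(-z)\big)\big(y(z)-\kappa y(-z)\big)=\gamma z^{-j}.
\]
Both factors are monomials, so $y$ has at most two nonzero coefficients. Its zeros in $\C\setminus\{0\}$ are therefore simple, and $m=1$. Hence $s\ge2$ whenever $m\ge2$.
\end{proof}

\end{document}
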